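# Sharp invertibility bounds for Haar unitary and orthogonal perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be any complex $n\times n$ matrix and let $U$ be Haar unitary. Rudelson and Vershynin proved that $\mathbb P\{s_{\min}(D+U)\le t\}\le t^cn^C$. We prove the bound $\frac4\pi nt$, which is optimal up to the constant, together with optimal bounds for all the other singular values. For Haar orthogonal $U$ we also obtain the optimal bounds, remove the assumption on $\|D\|$, and allow all complex $D$. As an application, we prove the deformed single ring theorem for both groups without invertibility or regularity assumptions.

## 1. Introduction

Let $G(n)$ be $U(n)$ or $O(n)$, with ground field $\mathbb F=\mathbb C$ or $\mathbb R$. Throughout, $U$ is Haar distributed on $G(n)$, and $D$ is a deterministic **complex** $n\times n$ matrix. Let $\sigma_1\le\dots\le\sigma_n$ be the singular values of $D+U$ in increasing order, and put $N(t)=\#\{j:\sigma_j\le t\}$. The letters $C,c$ denote positive absolute constants.

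### Previous results

Rudelson and Vershynin [RV] proved, with unspecified exponents, that
$$\mathbb P\{\sigma_1\le t\}\le t^cn^C\qquad\text{on }U(n),\tag{1}$$
$$\mathbb P\{\sigma_1\le t\}\le t^c(\kappa n/\delta_0)^C\qquad\text{on }O(n).\tag{2}$$
Here $\kappa\ge1$ and $\delta_0\in(0,1)$. The bound (2) requires $\|D\|\le\kappa$ and one of the following:

- $D$ is real and has distance at least $\delta_0$ from $O(n)$;
- $D=\operatorname{diag}(d_i)$ and $\max_{i,j}|d_i^2-d_j^2|\ge\delta_0$.

They left open whether the norm assumption can be removed.

To my knowledge, (1) and (2) have remained the best bounds for general $D$. They are the least singular value input in the work of Bao, Erdős and Schnelli [BES] and of Ho and Zhong [HZ] on the single ring theorem of [GKZ]. The local law in [BES] controls $N(t)$ up to factors $n^\varepsilon$, for bounded $D$ in a bulk regime. Sharp estimates of the kind proved below are known for Gaussian matrices and for other noise with independent entries [Sz, SST, APSSS, EJ].

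### New results

Put
$$\nu_k=\dim G(k)=\begin{cases}k^2&\text{in the unitary case,}\\ k(k-1)/2&\text{in the orthogonal case.}\end{cases}$$

**Theorem 1.** *For both groups, every $D$, every $1\le k\le n$ and every $t>0$,*
$$\mathbb P\{\sigma_k\le t\}\le\Big(\frac{e^2nt}{k}\Big)^{\nu_k}.\tag{3}$$
*In the unitary case,*
$$\mathbb P\{\sigma_1\le t\}\le\mathbb EN(t)\le\frac4\pi\,nt.\tag{4}$$
*In the orthogonal case,*
$$\mathbb E(N(t)-1)_+\le15\,nt.\tag{5}$$

This leaves only $\sigma_1$ in the orthogonal case, where $\nu_1=0$. Define
$$\delta(D)=\max_{x\in\mathbb C^n\setminus\{0\}}\frac{|x^Tx-(Dx)^T(Dx)|}{\|x\|^2+\|Dx\|^2}\in[0,1].$$
This quantity vanishes exactly when $D^TD=I$.

**Theorem 2.** *In the orthogonal case, for $n\ge2$, every $D$ with $D^TD\ne I$ and every $t>0$,*
$$\mathbb P\{\sigma_1\le t\}\le C\sqrt{nt/\delta(D)}.$$

If $D$ is diagonal with entries $d_i$, or real with singular values $d_i$, then $\delta(D)=\max_i|1-d_i^2|/(1+|d_i|^2)$. Either of the two alternative hypotheses for (2) gives $|1-d_i^2|\ge\delta_0/2$ for some $i$, and hence $\delta(D)\ge\delta_0/5$. Thus (2) improves to $C\sqrt{nt/\delta_0}$, with no assumption on $\|D\|$.

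As uniform bounds over $D$, these results are optimal up to the values of the constants.

**Theorem 3.**

(a) *Let $D=-I$, $\nu_k\ge1$ and $0<t\le k/n$. For both groups, $\mathbb P\{\sigma_k\le t\}\ge(cnt/k)^{\nu_k}$. In the unitary case, also $\mathbb EN(t)\ge nt/\pi$.*

(b) *In the orthogonal case, let $n\ge2$ and $D=\operatorname{diag}(1-\varepsilon,1,\dots,1)$ with $0<\varepsilon\le1$. Then $\varepsilon\le\delta(D)\le2\varepsilon$ and $\mathbb P\{\sigma_1\le t\}\ge c\min\{1,\sqrt{nt/\varepsilon}\}$.*

(c) *In the orthogonal case, every $D$ with $\delta(D)\le1/4$ satisfies $\mathbb P\{\sigma_1\le5\delta(D)\}\ge1/2$.*

We give one application.

**Theorem 4.** *Let $A_n$ and $\Sigma_n$ be deterministic $n\times n$ matrices with uniformly bounded norms. Suppose that $A_n\to a$ in $*$-distribution. Suppose that $\Sigma_n\ge0$ is diagonal and that its spectral distribution converges to a measure $\mu$ other than the point mass at $0$. Let $U,V$ be independent and Haar distributed on $G(n)$.*

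*Then the empirical eigenvalue distribution of $A_n+U\Sigma_nV^*$ converges weakly in probability to the Brown measure of $a+T$. Here $T$ is $R$-diagonal and $*$-free from $a$, and $|T|$ has law $\mu$.*

Ho and Zhong [HZ] proved this for the unitary group when $A_n$ is Hermitian or unitary. For general $A_n$ they required $\|\Sigma_n^{-1}\|\le n^\alpha$ and a bound on a Cauchy transform down to polynomial scales. They left the orthogonal case open.

### Method

Theorem 1 follows from a dimension-free inequality for compressions of the two resolvents of $D+U$ (Proposition 6). Theorem 2 follows from an identity, (12), which recovers the inverse of $D+U$ from derivatives of $\log\det(D+U)$ along plane rotations.

Testing an inverse on independent random vectors is an idea from [SST] and [APSSS]. Averaging over a small subgroup is used in [RV] and in the theory of random unitary operators [J]. The Möbius change of variables in Section 2 is classical [Hua].

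## 2. An integral inequality

Fix $k$ with $\nu_k\ge1$ and put $p=\nu_k/k$. For a $2k\times2k$ matrix $Q$ and $O\in G(k)$, write
$$\iota_O=\begin{pmatrix}I\\O\end{pmatrix},\qquad Q_O=\iota_O^*Q\,\iota_O.$$
Let $dO$ denote Haar probability measure on $G(k)$.

**Lemma 5.** *For every complex positive definite $Q$,*
$$\int_{G(k)}\Big(\frac{\sqrt{\det Q}}{\det Q_O}\Big)^p\,dO\le2^{-\nu_k}.$$

**Proof.** *Step 1: in the orthogonal case we may take $Q$ real.* Let $M$ be the geometric mean of $Q$ and $\bar Q$, that is, the unique positive definite solution of $MQ^{-1}M=\bar Q$. Conjugating and inverting this equation shows that $\bar M$ also solves it. So $M$ is real, and $\det M=\det Q$.

The matrix $\begin{pmatrix}Q&M\\M&\bar Q\end{pmatrix}$ is positive semidefinite, since its Schur complement is zero. Compressing each block by the real matrix $\iota_O$ gives $M_OQ_O^{-1}M_O\le\overline{Q_O}$. Hence $\det M_O\le\det Q_O$, and replacing $Q$ by $M$ can only increase the integral.

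*Step 2: we may take $Q$ diagonal.* Now $Q$ has entries in $\mathbb F$. Let $J=\operatorname{diag}(I_k,-I_k)$. Simultaneous diagonalization of the forms $Q$ and $J$ gives a matrix $g$ over $\mathbb F$ and a positive diagonal matrix $\Lambda$ with
$$g^*Jg=J,\qquad Q=g^*\Lambda g.$$
In particular, $\det Q=\det\Lambda$.

Write $g\iota_O=\binom{j}{j'}$. This matrix has rank $k$, and $j^*j-j'^*j'=\iota_O^*J\iota_O=0$. Therefore $j=j(O)$ is invertible, $\phi(O):=j'j^{-1}$ lies in $G(k)$, and
$$g\iota_O=\iota_{\phi(O)}\,j(O).$$
The map $\phi$ is a diffeomorphism of $G(k)$, whose inverse is obtained in the same way from $g^{-1}$. Since $g^*Jg=J$,
$$I-O_1^*O_2=j(O_1)^*\big(I-\phi(O_1)^*\phi(O_2)\big)j(O_2).$$
Differentiate in $O_2$ at $O_2=O_1$. In the left trivialization of the tangent bundle, the differential of $\phi$ is then $X\mapsto(j^*)^{-1}Xj^{-1}$.

On the Lie algebra of $G(k)$, this map has absolute determinant $|\det j|^{-2p}$. Indeed, the singular value decomposition reduces the claim to positive diagonal $j$. For such $j$ the determinant is $(\det j)^{-2k}$ on skew-Hermitian matrices and $(\det j)^{-(k-1)}$ on real skew-symmetric matrices.

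Since $\det Q_O=|\det j|^2\det\Lambda_{\phi(O)}$, a change of variables gives
$$\int(\det Q_O)^{-p}\,dO=\int(\det\Lambda_O)^{-p}\,dO.$$

*Step 3.* Write $\Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2)$ in $k\times k$ blocks. By concavity of $\log\det$,
$$\det\Lambda_O=\det(\Lambda_1+O^*\Lambda_2O)\ge2^k\sqrt{\det\Lambda}.$$
This proves the lemma. ∎

## 3. Proof of Theorem 1

For $A=D+U$ and $\eta>0$, define
$$R=\eta(A^*A+\eta^2)^{-1},\qquad \widehat R=\eta\,U^*(AA^*+\eta^2)^{-1}U.$$
Both matrices have eigenvalues $r_j=\eta/(\sigma_j^2+\eta^2)$.

**Proposition 6.** *For every fixed $V\in\mathbb F^{n\times k}$ with $V^*V=I$,*
$$\mathbb E\Big[\big(\det(V^*RV)\det(V^*\widehat RV)\big)^{p/2}\Big]\le2^{-\nu_k}.$$

**Proof.** Fix $U$. For $O\in G(k)$, put
$$U_O=U(I-VV^*+VOV^*),$$
and let $A_O,R_O,\widehat R_O$ be the matrices built from $U_O$ in place of $U$. For $a,b\in\mathbb C^k$, define
$$Q(a,b)=\min_{w\in\mathbb C^n,\ V^*w=0}\Big\{\|D(Va+w)+U(Vb+w)\|^2+\eta^2\|Va+w\|^2\Big\}.$$
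The expression in braces is a positive definite Hermitian form in $(a,b,w)$. So $Q$ is a positive definite Hermitian form on $\mathbb C^{2k}$, which we identify with its matrix. It does not depend on $O$.

Consider the form
$$Q(a,Oa+b)=\min_{V^*x=a}\big\{\|A_Ox+UVb\|^2+\eta^2\|x\|^2\big\}.$$
Its determinant is $\det Q$, because the substitution has determinant one. We use two standard identities, the first for positive definite $S$:
$$\min_{V^*x=a}x^*Sx=a^*(V^*S^{-1}V)^{-1}a,$$
$$\min_x\{\|Ax+y\|^2+\eta^2\|x\|^2\}=\eta^2y^*(AA^*+\eta^2)^{-1}y.$$

Setting $b=0$ gives $Q_O=\eta(V^*R_OV)^{-1}$. Minimizing over $a$ shows that the Schur complement of the block $Q_O$ is
$$\eta^2V^*U^*(A_OA_O^*+\eta^2)^{-1}UV=\eta\,O(V^*\widehat R_OV)O^*,$$
where we used $U_OV=UVO$. This Schur complement has determinant $\det Q/\det Q_O$. Consequently
$$\det(V^*R_OV)\det(V^*\widehat R_OV)=\frac{\det Q}{(\det Q_O)^2}.$$
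Raise this to the power $p/2$, apply Lemma 5, and average over $U$. The result follows because $U_O$ is Haar distributed for each $O$. ∎

We will apply Proposition 6 to a random frame. Let $\Gamma$ be an $n\times k$ matrix of independent standard Gaussians over $\mathbb F$, with $\mathbb E|\Gamma_{ij}|^2=1$. Put $V=\Gamma(\Gamma^*\Gamma)^{-1/2}$.

**Lemma 7.** *For every orthogonal projection $P$ of rank $k$ on $\mathbb C^n$,*
$$\mathbb E\log\det(V^*PV)\ge k\log\frac{k}{e^2n}.$$

**Proof.** We have $\det(V^*PV)=\det(\Gamma^*P\Gamma)/\det(\Gamma^*\Gamma)$. The inequalities of Hadamard and Jensen give $\mathbb E\log\det(\Gamma^*\Gamma)\le k\log n$.

Let $\gamma_1,\dots,\gamma_k$ be the columns of $\Gamma$. By Gram–Schmidt,
$$\det(\Gamma^*P\Gamma)=\prod_{j=1}^k\|P_j\gamma_j\|^2,$$
where $P_j$ is an orthogonal projection of rank $r=k-j+1$ determined by $\gamma_1,\dots,\gamma_{j-1}$. Condition on these columns, and let $\psi$ be the digamma function.

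If $\mathbb F=\mathbb C$, then $\mathbb E\log\|P_j\gamma_j\|^2=\psi(r)$.

If $\mathbb F=\mathbb R$, then $\|P_j\gamma_j\|^2$ has the law of $\sum_i\lambda_i\xi_i^2$. Here the $\xi_i$ are independent standard Gaussians, and the $\lambda_i$ are the eigenvalues of $(P_j+\bar P_j)/2$. Thus $0\le\lambda_i\le1$ and $\sum\lambda_i=r$. The function $\lambda\mapsto\mathbb E\log\sum\lambda_i\xi_i^2$ is concave, so its minimum on this polytope is attained at a vertex. The vertices are the $0$–$1$ vectors with $r$ ones, where the value is $\log2+\psi(r/2)$.

Since $\psi(x)\ge\log x-1/x$, in both cases the conditional expectation is at least $\log r-2/r$. Finally,
$$\sum_{r=1}^k\Big(\log r-\frac2r\Big)\ge(k\log k-k+1)-(k+1)=k\log k-2k.\qquad∎$$

**Proof of (3).** We may assume $\nu_k\ge1$. Take $\eta=t$ and let $V$ be the random frame above, independent of $U$. If $\sigma_k\le t$, there are projections $P,\widehat P$ of rank $k$ with $R\ge P/(2t)$ and $\widehat R\ge\widehat P/(2t)$. For such $U$, Jensen's inequality and Lemma 7 give
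$$\mathbb E_V\Big[\big(\det(V^*RV)\det(V^*\widehat RV)\big)^{p/2}\Big]\ge\Big(\frac{k}{2e^2nt}\Big)^{\nu_k}.$$
Average over $U$ and compare with Proposition 6. ∎

**Proof of (4).** Let $v$ be uniform on the complex unit sphere. We claim that for all unit vectors $x,y$,
$$\mathbb E\,|v^*x|\,|v^*y|\ge\frac{\pi}{4n}.$$
The left side equals $n^{-1}\mathbb E|\xi||\alpha\xi+\beta\xi'|$, where $\xi,\xi'$ are independent standard complex Gaussians and $|\alpha|^2+|\beta|^2=1$. The conditional expectation of $|\alpha\xi+\beta\xi'|$ given $\xi$ is convex and radial in $\xi$, hence nondecreasing in $|\xi|$. So the two factors have nonnegative covariance. Each has mean $\sqrt\pi/2$, which proves the claim.

Write the spectral decompositions $R=\sum r_jx_jx_j^*$ and $\widehat R=\sum r_jy_jy_j^*$. By Cauchy–Schwarz,
$$\sqrt{(v^*Rv)(v^*\widehat Rv)}\ge\sum_jr_j|v^*x_j||v^*y_j|.$$
Proposition 6 with $k=1$ now gives
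$$\mathbb E\sum_j\frac{\eta}{\sigma_j^2+\eta^2}\le\frac{2n}{\pi}.$$
For $\eta=t$, the sum is at least $N(t)/(2t)$. ∎

**Proof of (5).** Put $s=e^2nt$. Since $\nu_2=1$ and $\nu_k\ge3$ for $k\ge3$, the bound (3) gives
$$\mathbb E(N(t)-1)_+=\sum_{k=2}^n\mathbb P\{\sigma_k\le t\}\le\frac s2+\int_0^\infty\min\{1,(s/u)^3\}\,du=2s\le15nt.\qquad∎$$

## 4. Proof of Theorem 2

The function $\det(D+U)$ is real analytic on each of the two components of $O(n)$. For a dense set of $D$ it vanishes identically on neither. Since $\delta(D)$ is continuous and $\sigma_1$ is Lipschitz in $D$, we may assume that $A=D+U$ is almost surely invertible.

For a random variable $\xi\ge0$ and a number $b>0$, write $\xi\preceq b$ if
$$\mathbb P\{\xi\ge Tb\}\le C/T\qquad\text{for all }T>0,$$
with an absolute constant $C$. This relation is preserved under sums of boundedly many terms and under multiplication by absolute constants.

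Put
$$K=UA^{-1},\qquad L=I-K=DA^{-1},\qquad B=K-K^T.$$
Since $\|K\|=1/\sigma_1$, the theorem is the statement
$$\sqrt{\delta(D)\|K\|}\preceq\sqrt n.\tag{6}$$

For complex skew-symmetric matrices, define
$$\ell(X)=\operatorname{Tr}(KX),\qquad H(X,Y)=\operatorname{Tr}(KXLY),\qquad Y^U=UYU^T.$$
Write $a\wedge b=ab^T-ba^T$. Then
$$\ell(a\wedge b)=b^TBa,\qquad H(X,Y)-H(Y,X)=\tfrac12\operatorname{Tr}(B[X,Y]).\tag{7}$$

### Step 1: derivatives along plane rotations

**Lemma 8.** *Let $X,Y$ be fixed real skew-symmetric matrices of rank at most $2$ and norm at most $1$. Each of*
$$|\ell(X)|,\quad|\ell(Y^U)|,\quad|H(X,X)|^{1/2},\quad|H(Y^U,Y^U)|^{1/2},\quad|H(X,Y^U)|^{1/2}$$
*is $\preceq1$.*

**Proof.** By homogeneity, assume that each of $X,Y$ is zero or has norm one. If $\|X\|=1$, then
$$e^{\theta X}=I+(e^{i\theta}-1)\Pi+(e^{-i\theta}-1)\bar\Pi$$
with $\Pi$ of rank one. A determinant is affine in the coefficient of a rank-one perturbation. Therefore
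$$h(\theta)=\det(D+e^{\theta X}Ue^{\theta Y})$$
is a trigonometric polynomial of degree at most $2$. Differentiation gives
$$(\log h)'(0)=\ell(X)+\ell(Y^U),$$
$$(\log h)''(0)=H(X,X)+2H(X,Y^U)+H(Y^U,Y^U).$$

Factor $h(\theta)=\alpha e^{-2i\theta}\prod_j(e^{i\theta}-\zeta_j)$, with at most four factors, and put $w_j=e^{i\theta}/(e^{i\theta}-\zeta_j)$. Then
$$(\log h)'=-2i+i\sum_jw_j,\qquad(\log h)''=\sum_j(w_j^2-w_j).$$
For $\theta$ uniform on $[0,2\pi]$ we have $|w_j|\preceq1$, whatever $\zeta_j$ is. Hence
$$|(\log h)'(\theta)|+|(\log h)''(\theta)|^{1/2}\preceq1.$$
The flow $U\mapsto e^{\theta X}Ue^{\theta Y}$ preserves Haar measure, so the same bound holds at $\theta=0$ for random $U$. Apply it to the pairs $(X,0)$, $(0,Y)$ and $(X,Y)$. ∎

### Step 2: random test vectors

Let $u,v$ be independent and uniform on the real unit sphere. Let $w$ be a complex vector, $M$ a complex matrix, and $S$ a complex symmetric matrix. Each of the following events has probability at least $c$:
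$$|w^Tv|\ge\frac{c\|w\|}{\sqrt n},\qquad|u^TMv|\ge\frac{c\|M\|}{n},\qquad|v^TSv|\ge\frac{c\|S\|}{n}.\tag{8}$$

To see this, take real or imaginary parts to reduce to real data. Write $v=\gamma/\|\gamma\|$ with $\gamma$ standard Gaussian, and note that $\mathbb P\{\|\gamma\|^2>2n\}\le1/2$. The first claim follows because $w^T\gamma$ is Gaussian. The second follows by applying the first twice. For the third, diagonalize $S$ and condition on all coordinates of $\gamma$ except one that corresponds to an eigenvalue of modulus $\|S\|$. This gives $\mathbb P\{|\gamma^TS\gamma|<\varepsilon\|S\|\}\le C\sqrt\varepsilon$.

We use (8) through the following consequence of Fubini's theorem. Suppose that $\xi(U,u,v)\preceq1$ uniformly over fixed $u,v$, and that $\mathbb P_{u,v}\{\xi\ge c\,\zeta(U)/b\}\ge c$ for almost every $U$. Then $\zeta\preceq b$.

Fix real vectors $a,b$ of norm at most one. Apply Lemma 8 with $X=u\wedge v$, and then with $X=a\wedge u$, $Y=b\wedge v$. Note that $Y^U=Ub\wedge Uv$, and that $Uv$ is uniform for fixed $U$. From (7) and (8) we obtain
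$$\|B\|\preceq n,\qquad\|Ba\|+\|BUb\|\preceq\sqrt n,\tag{9}$$
$$\max_v|H(a\wedge v,a\wedge v)|^{1/2}+\max_v|H(Ub\wedge v,Ub\wedge v)|^{1/2}\preceq\sqrt n,\tag{10}$$
$$\max_{u,v}|H(a\wedge u,Ub\wedge v)|^{1/2}\preceq\sqrt n.\tag{11}$$
Here and below, maxima are over real unit vectors. The first bound also implies $\|B\|^{1/2}\preceq\sqrt n$.

These estimates extend to fixed complex $a,b$ of norm at most one. For (9) and (11), split into real and imaginary parts. For (10), use the following identity for a quadratic form $F$:
$$F(a_1+ia_2)=(1-i)F(a_1)-(1+i)F(a_2)+iF(a_1+a_2).$$

### Step 3: recovering the symmetric part of $K$

Choose a deterministic $x\in\mathbb C^n$ with $\|x\|^2+\|Dx\|^2=1$ such that
$$q=x^Tx-(Dx)^T(Dx)$$
has modulus $\delta(D)$. Put $z=Dx+Ux$. Then $\|z\|\le2$ and
$$Kz=Ux,\qquad Lz=Dx,\qquad z^TKz-z^TLz=q.$$

For a real unit vector $v$, expanding the trace gives
$$H(z\wedge v,z\wedge v)=(v^TKz)(v^TLz)+(z^TKv)(z^TLv)-(z^TKz)(v^TLv)-(v^TKv)(z^TLz).$$
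Since $v^TLv=1-v^TKv$, this rearranges to
$$q\,v^TKv=H(z\wedge v,z\wedge v)+z^TUx-(v^TUx)(v^TDx)-(z^TKv)(z^TLv).\tag{12}$$
Moreover, $K^Tz=Ux-Bz$ and $L^Tz=Dx+Bz$. Hence
$$\delta(D)\max_v|v^TKv|\le\max_v|H(z\wedge v,z\wedge v)|+3+(1+\|Bz\|)^2.\tag{13}$$

Now use (9)–(11) with $a=Dx$ and $b=x$, so that $z=a+Ub$. By (9), $\|Bz\|\preceq\sqrt n$. Expand $H(z\wedge v,z\wedge v)$ into four terms. Three of them are controlled by (10) and (11). By (7), the fourth, $H(Ub\wedge v,a\wedge v)$, differs from $H(a\wedge v,Ub\wedge v)$ by at most $C\|B\|$.

So the square root of the right side of (13) is $\preceq\sqrt n$. Finally, splitting the symmetric part of $K$ into real and imaginary parts gives
$$\|K\|\le2\max_v|v^TKv|+\|B\|.$$
Since $\delta(D)\le1$, this proves (6). ∎

## 5. Proof of Theorem 3

### Part (a)

The singular values of $U-I$ are $|e^{i\theta_j}-1|\le|\theta_j|$, where $\theta_j\in(-\pi,\pi]$ are the eigenangles of $U$. In the unitary case, rotation invariance gives $\mathbb EN(t)\ge nt/\pi$.

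Let $\mathcal P_j\subset L^2[-\pi,\pi]$ be the span of the $j$ functions $e^{il\theta}$ with $l=-\frac{j-1}2,-\frac{j-3}2,\dots,\frac{j-1}2$. By Weyl's integration formula [M, Chapter 3], the eigenangles form determinantal processes whose kernels are the following projections.

- On $U(n)$, the kernel projects onto $\mathcal P_n$.
- On the component $\det U=(-1)^n$ of $O(n)$, the kernel of the angles in $(0,\pi)$ projects onto the even functions in $\mathcal P_{n-1}$, restricted to $(0,\pi)$.
- On the other component, the same holds with odd functions, and $1$ is an additional eigenvalue.

By [HKPV], the number of points of such a process with $|\theta|\le t$ is a sum of independent Bernoulli variables. Their parameters are the min–max values, on the relevant space, of
$$\mathcal R(f)=\int_{-t}^t|f|^2\Big/\int_{-\pi}^\pi|f|^2.$$

Put $(n',k')=(n,k)$ in the unitary case and $(n',k')=(n-1,k-1)$ in the orthogonal case. Let $m=\lfloor n'/k'\rfloor$, so that $n/(2k)\le m\le2n/k$. By monotonicity it suffices to treat $t\le k/(2n)$. Then $\tau:=mt\le1$.

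For $P\in\mathcal P_j$ and measurable $E\subset[-\pi,\pi]$, the Turán–Nazarov inequality [N] states that $\sup|P|\le(C/|E|)^{j-1}\sup_E|P|$. Apply it to the subset of $[-\tau,\tau]$ on which $|P|^2\le\tau^{-1}\int_{-\tau}^\tau|P|^2$. This set has measure at least $\tau$, so
$$\int_{-\tau}^\tau|P|^2\ge(c\tau)^{2j-1}\|P\|_2^2.$$

For $j\le k'$ and $P\in\mathcal P_j$, consider
$$f(\theta)=\frac{\sin(m\theta/2)}{\sin(\theta/2)}\,P(m\theta)\in\mathcal P_{mj}.$$
We have $\|f\|_2^2=m\|P\|_2^2$, and the prefactor is at least $m/2$ on $[-t,t]$. If $n'-mj$ is odd, multiply $f$ by $\cos(\theta/2)$. In either case we obtain a $j$-dimensional subspace of $\mathcal P_{n'}$ on which $\mathcal R\ge(c\tau)^{2j-1}$. Its even and odd parts have dimensions $\lceil j/2\rceil$ and $\lfloor j/2\rfloor$.

In the unitary case, the $j$-th largest Bernoulli parameter is therefore at least $(c\tau)^{2j-1}$. Multiplying over $j\le k$ gives $\mathbb P\{N(t)\ge k\}\ge(c\tau)^{k^2}$.

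In the orthogonal case, use the component with even functions if $k$ is even, and the other component if $k$ is odd. It then suffices to have $\lfloor k/2\rfloor$ angles in $(0,t]$. The subspaces with $j=k-1,k-3,\dots$, $j\ge1$, bound the $\lfloor k/2\rfloor$ largest parameters from below. The corresponding exponents $2j-1$ sum to $k(k-1)/2$. The probability $1/2$ of the component is absorbed into $c$. ∎

### Part (b)

The bounds on $\delta(D)$ follow from the formula for diagonal matrices.

Condition on $\det U=-1$. Then $-1$ is an eigenvalue of $U$. It is almost surely simple, by (3) with $k=2$ applied to $I+U$. Let $x$ be a real unit eigenvector. By conjugation invariance, $x$ is uniform on the sphere up to sign.

Put $y=e_1-x_1x$, and let $w\perp x$ be the real solution of $(I+U)w=y$. Then $\|y\|^2=2w^Ty=2w_1$, so $0\le w_1\le1/2$. With $\alpha=\varepsilon x_1/(1-\varepsilon w_1)$,
$$(D+U)(x+\alpha w)=\alpha y-\varepsilon(x_1+\alpha w_1)e_1=-\alpha x_1x.$$
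Since $\|x+\alpha w\|\ge1$, we get $\sigma_1\le2\varepsilon x_1^2$. The claim follows from the standard bound $\mathbb P\{x_1^2\le s\}\ge c\min\{1,\sqrt{ns}\}$. ∎

### Part (c)

Write $\delta=\delta(D)$ and $J=\operatorname{diag}(I_n,-I_n)$. Let $\Gamma$ be a $2n\times n$ matrix whose orthonormal columns span the graph of $D$. By Takagi's factorization, we can choose $\Gamma$ so that $W=\Gamma^TJ\Gamma$ is diagonal and nonnegative. Then $\|W\|=\delta$. Put
$$\Lambda=W\big(I+\sqrt{I-W^2}\big)^{-1},\qquad\Gamma'=\Gamma-J\bar\Gamma\Lambda.$$
We have $\|\Gamma'-\Gamma\|\le\delta<1$ and $\Gamma'^TJ\Gamma'=W-2\Lambda+\Lambda W\Lambda=0$. So the range of $\Gamma'$ is a maximal isotropic subspace for the bilinear form $J$.

Such subspaces form two families. Two of them belong to the same family exactly when the dimension of their intersection is congruent to $n$ modulo $2$ [C]. The graphs of $-U$ for the two components of $O(n)$ belong to different families. Hence, for every $U$ in one of the components, the range of $\Gamma'$ meets the graph of $-U$ in odd dimension.

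For such $U$, choose a unit vector $a$ with $\Gamma'a=(y,-Uy)$, and write $\Gamma a=(x,Dx)$. Then
$$\|(D+U)x\|\le\|Dx+Uy\|+\|x-y\|\le\sqrt2\,\delta,$$
$$1\le\|x\|+\|Dx\|\le2\|x\|+\sqrt2\,\delta.$$
For $\delta\le1/4$, these give $\sigma_1\le5\delta$. ∎

## 6. Proof of Theorem 4

Let $Y_n=A_n+U\Sigma_nV^*$, and write $\operatorname{tr}=n^{-1}\operatorname{Tr}$. The claimed limit does not depend on the subsequence, so we may assume that $(A_n,A_n^T,\Sigma_n)$ converges jointly in $*$-distribution. By asymptotic freeness of Haar unitary or orthogonal matrices [CS], $Y_n\to a+T$ in $*$-moments, in probability. Hence, for every $z$, the singular value distribution of $Y_n-z$ converges to the law of $|a+T-z|$.

By the Hermitization lemma [BC, Lemma 4.3], it remains to show that, for almost every $z$, the logarithm is uniformly integrable in probability for these distributions. It suffices to prove that
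$$\frac1n\sum_j\log^2\sigma_j(Y_n-z)\quad\text{is bounded in probability.}\tag{14}$$

The monic quadratic polynomials
$$q_n(z)=\operatorname{tr}\big((A_n-z)^T(A_n-z)\big)-\operatorname{tr}\Sigma_n^2$$
converge to a monic quadratic $q$. Fix $z$ such that $q(z)\ne0$ and the law of $|a-z|$ has no atom at zero. Almost every $z$ qualifies, because the logarithmic potential of the Brown measure of $a$ is finite almost everywhere.

Put $M=A_n-z$ and $S=\Sigma_nV^*$, so that $Y_n-z=M+US$. In the rest of the proof, constants may depend on $z$ and on the two sequences, but not on $n$.

**Step 1.** *There is $\gamma>0$ such that, with probability tending to one,*
$$\|Mx\|+\|Sx\|\ge\gamma\|x\|\qquad\text{for all }x\in\mathbb C^n.\tag{15}$$

By the assumption on $\mu$, there are $\alpha,s>0$ such that, for large $n$, we have $\Sigma_n\ge sP$ for a coordinate projection $P$ of rank at least $\alpha n$. Given $\varepsilon>0$, there is $r>0$ with the following property: for large $n$, the span $E$ of the right singular vectors of $M$ with singular value below $r$ has dimension at most $\varepsilon n$.

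For a fixed unit vector $x\in\mathbb F^n$, concentration on the sphere shows that $\|PV^*x\|^2$ is within $\alpha/4$ of $\operatorname{tr}P$, except with probability at most $2e^{-c\alpha^2n}$. Take a union bound over a $1/4$-net of the unit sphere of $E$, of size at most $9^{2\varepsilon n}$. In the real case, use instead the real span of the real and imaginary parts of vectors in $E$.

If $\varepsilon$ is small in terms of $\alpha$, this gives $\|Sx\|\ge s\sqrt{\alpha/2}\,\|x\|$ on $E$ with probability tending to one. For a general vector $x=x_E+x_\perp$, we then have
$$\|Mx\|\ge r\|x_\perp\|,\qquad\|Sx\|\ge s\sqrt{\alpha/2}\,\|x_E\|-\|\Sigma_n\|\,\|x_\perp\|.$$
These inequalities imply (15).

**Step 2.** Condition on $V$ satisfying (15). Suppose first that $S$ is invertible, and put $D=MS^{-1}$.

If $\|(M+US)x\|\le t\|x\|$ with $t\le\gamma/2$, then (15) gives $\|Sx\|\ge\gamma\|x\|/4$. Therefore
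$$\|(D+U)Sx\|\le(4t/\gamma)\|Sx\|.$$
By the min–max principle, $\sigma_j(Y_n-z)\le t$ implies $\sigma_j(D+U)\le4t/\gamma$.

In the orthogonal case, testing $\delta(D)$ on the vectors $Se_i$ gives
$$\delta(D)\ge c\max_i|(S^TS-M^TM)_{ii}|\ge c\,|q_n(z)|,$$
which is bounded below for large $n$. For both groups, Theorems 1 and 2 now yield
$$\mathbb E_U\#\{j\ge2:\sigma_j(Y_n-z)\le t\}\le Cnt,\qquad\mathbb P_U\{\sigma_1(Y_n-z)\le t\}\le C\sqrt{nt}.\tag{16}$$
These bounds are trivial for $t>\gamma/2$, so they hold for all $t>0$. If $S$ is singular, replace $\Sigma_n$ by $\Sigma_n+\zeta I$, which preserves (15), and let $\zeta\downarrow0$. This gives (16) in general.

The singular values of $Y_n-z$ are uniformly bounded above. So the first bound in (16) gives
$$\mathbb E_U\,\frac1n\sum_{j\ge2}\log^2\sigma_j(Y_n-z)\le C.$$
The second bound shows that $\sigma_1(Y_n-z)\ge n^{-2}$ with probability tending to one. Together these prove (14). ∎
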